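# Action-Angle Variables for the Integrable Chiral Equations in 2+1 Dimensions.

Claude

*Autonomous unpublished manuscript*

**Abstract.** No complete set of commuting conserved quantities has been available for the (2+1)-dimensional chiral equations of Ward and of Manakov and Zakharov. We compute the Poisson brackets of their scattering matrix, and construct action-angle variables for gauge group SU(2). These variables are complete in the absence of solitons, and simple soliton eigenvalues supply further commuting charges.

## 1. Introduction.

Our subject is the Hamiltonian integrability of the chiral equations of Ward [1] and of Manakov and Zakharov [2]. Both are reductions of the self-dual Yang-Mills equation, and can be treated by inverse scattering [2–6].

Ioannidou and Ward [7] raised the problem of finding a complete set of conserved quantities in involution, and hence action-angle variables. They found infinite sequences of finite charges, but noted that these are not complete. Since then, a symplectic form for Ward's equation has been written down [5], the energy of unitons has been expressed topologically [8], and charges for a generalized model have been obtained from higher Lax connections [9]. As far as we know, the problem of [7] has remained open.

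We solve it for soliton-free SU(2) fields. From the holonomy of the Lax connection along lines of direction $\theta$, we build three complex functions $b_j(\theta,k)$, $k>0$, which satisfy

$$\{b_j(\theta,k),\bar b_l(\theta',k')\}=-ig\,\delta_{jl}\,\delta(\theta-\theta')\,\delta(k-k'),\qquad \{b_j,b_l\}=0,\qquad \partial_tb_j=-ikb_j. \tag{1}$$

Here $g=\sin^2\theta$ for Ward's equation, and $g=1$ for that of Manakov and Zakharov. So $\mathcal N_j=|b_j|^2/g$ are actions, and $-\arg b_j$ are their angles. This holds for fields of any size, in every direction where the holonomy has a canonical Wiener-Hopf factorization.

The soliton-free fields form an open set which contains all small fields. On this set the $b_j$ determine the field, and the symplectic form and energy are

$$\Omega=i\sum_j\iint \frac{\delta b_j\wedge\delta\bar b_j}{g}\,d\theta\,dk,\qquad E=\sum_j\iint k\,\mathcal N_j\,d\theta\,dk, \tag{2}$$

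the second formula being proved on the connected component of the vacuum.

Several ideas are borrowed. Reducing a bracket to a boundary term is the $r$-matrix method [10], and our two-dimensional version resembles the Pestov-Uhlmann commutator formula [11]. The resulting bracket is of Heisenberg-double type [12]; related brackets occur for cylindrical gravitational waves [13]. Section 4 uses a continuous version of Pickrell's root subgroup factorization [14]. For loops on the circle, he conjectured that this factorization splits the corresponding symplectic form [15].

## 2. The Chiral Equations and their Scattering Matrix.

Let $J(t,x,y)$ be a $2\times2$ matrix with $\det J=1$, and put $A_\mu=J^{-1}\partial_\mu J$. With $u,v=\frac12(t\pm y)$ and $z=\frac12(x+iy)$, the two equations are, in the labelling of [7],

$$S:\ \ \partial_vA_u=\partial_xA_x,\ \ J\text{ unitary};\qquad T:\ \ \partial_tA_t=\partial_{\bar z}A_z,\ \ J\text{ positive hermitian}. \tag{3}$$

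The phase space consists of the smooth Cauchy data with

$$\nabla^j(J-1)=O(r^{-1-j}),\qquad \nabla^jJ_t=O(r^{-2-j}),\qquad j\ge0, \tag{4}$$

topologized by the corresponding weighted sup norms. This is a differentiable version of the boundary condition of [7], and it admits the rational lumps. Variations obey the same bounds, and solutions are assumed to obey them locally uniformly in $t$.

We treat the two equations together, using the following notation.

| | $\epsilon$ | $C$ | $\gamma$ | $\mathbf m$ | $g=\epsilon\gamma^2$ |
|---|---|---|---|---|---|
| $S$ | $1$ | $A_t-A_y$ | $\sin\theta$ | $(1+\cos\theta,\ \sin\theta)$ | $\sin^2\theta$ |
| $T$ | $-1$ | $A_t$ | $i$ | $e^{i\theta}(1,-i)$ | $1$ |

Write $\Pi=A_t$, $\mathbf A=(A_x,A_y)$, $X=J^{-1}\delta J$ and $\langle X,X'\rangle=-\mathrm{tr}(XX')$. Primes never denote derivatives. The symplectic form is

$$\Omega(\delta,\delta')=\epsilon\int\big(\langle X,\delta'\Pi\rangle-\langle\delta\Pi,X'\rangle+\langle C,[X,X']\rangle\big)\,d^2x, \tag{5}$$

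and (3) is Hamilton's equation $\Omega(\partial_t,\delta')=\delta'E$. In case $S$ this is the structure of [5], with $E=\frac12\int\sum_\mu\langle A_\mu,A_\mu\rangle\,d^2x$. In case $T$ it comes from the Lagrangian of [7], whose velocity-dependent part is $\frac12\mathrm{tr}\,\Pi^2$, and $E$ is the positive energy given there.

If $\delta F=\int(\langle F_J,X\rangle+\langle F_\Pi,\delta\Pi\rangle)\,d^2x$, then inverting (5) gives

$$\{F,F'\}=\epsilon\int\big(\langle F_J,F'_\Pi\rangle-\langle F_\Pi,F'_J\rangle-\langle C,[F_\Pi,F'_\Pi]\rangle\big)\,d^2x. \tag{6}$$

At each point, $(X,\delta\Pi)$ ranges over a real form of $sl(2,\mathbf C)^2$. So $F_J$ and $F_\Pi$ are uniquely determined as $sl(2,\mathbf C)$-valued functions.

Let $\mathbf e=(\cos\theta,\sin\theta)$, $\mathbf n=(-\sin\theta,\cos\theta)$ and $\mathbf x=s\mathbf e+p\mathbf n$. Then (3) implies

$$[\partial_s+\mathcal A,\ \partial_t+\partial_p+\mathcal B]=0, \tag{7}$$

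where

$$2\mathcal A=\mathbf m\cdot\mathbf A+\gamma\Pi,\qquad 2\mathcal B=(1+\partial_\theta\gamma)(A_t+A_p)+\gamma A_s.$$

The operators in (7) are linear combinations of the usual Lax operators. In case $S$ these are $\lambda\partial_x-\partial_u-A_u$ and $\lambda\partial_v-\partial_x-A_x$, with $\lambda=\tan\frac\theta2$. In case $T$ they are $\partial_t+A_t+\lambda\partial_{\bar z}$ and $\partial_z+A_z+\lambda\partial_t$, with $\lambda=-ie^{-i\theta}$.

Let $U$ solve $(\partial_s+\mathcal A)U=0$, with $U\to1$ as $s\to-\infty$. The *scattering matrix* $W(\theta,p)$ is its limit as $s\to+\infty$. It lies in SU(2), since $U^\dagger U=1$ in case $S$ and $U^\dagger JU=1$ in case $T$. From (4) and the integral equation for $U$,

$$\partial_\theta^i\partial_p^j(U-1)=O\big((1+|p|)^{-1-j}\big),\qquad s\,\partial_sU=O(1), \tag{8}$$

uniformly in $s$, with $\partial_\theta$ taken at fixed $s$ and $p$.

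Put $L=\partial_s+\mathrm{ad}\,\mathcal A$ and $D=\mathbf m\cdot(\nabla+\mathrm{ad}\,\mathbf A)$. Variation of constants gives

$$W^{-1}\delta W=-\int U^{-1}\,\delta\mathcal A\,U\,ds,\qquad 2\,\delta\mathcal A=DX+\gamma\,\delta\Pi. \tag{9}$$

Since (7) says that $(\partial_t+\partial_p)\mathcal A=L\mathcal B$, we obtain the known evolution law

$$(\partial_t+\partial_p)W=0. \tag{10}$$

In case $S$ we have $U=J^{-1}$ at $\theta=0$ and $U=1$ at $\theta=\pi$, so $W=1$ in these two directions. The charges of [7] are built from $\int A_u\,dx=2W_\theta(\pi,-y)$ and $\int J_vJ^{-1}dx=-2W_\theta(0,y)$. They therefore involve only two directions, which explains their incompleteness.

Finally, let $\mathbf B$ be the Banach algebra of functions $f(p)=\int\hat f(k)e^{ikp}dk$ with $\hat f\in L^1\cap L^2$. It contains the Sobolev space $H^1$. Let $P_\pm$ project onto the subalgebras $\mathbf B_\pm$ of frequencies $\pm k>0$. The Hilbert transform $H=-i(P_+-P_-)$ has the principal-value kernel $1/\pi(p-p')$.

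Call $f(\theta,p)$ *tame* if $(\theta,p_0,p_1)\mapsto f(\theta,p_0+p_1p)$ is a smooth map into $\mathbf B$ for $p_1>0$. In that case $f$, $f_\theta$ and $pf_p$ are square-integrable, $f_p$ is tame, and $\hat f$ is smooth for $k\ne0$. Tameness is preserved by any smooth operation on $\mathbf B$ which commutes with the substitutions $p\mapsto p_0+p_1p$. By (8) and (9), $W-1$ and its variations are tame.

## 3. Poisson Brackets of the Scattering Matrix.

Write $(\xi,\sigma)=\int\langle\xi,\sigma\rangle\,dp$. Let $F$ be a functional with $\delta F=\int(\xi,W^{-1}\delta W)\,d\theta$, where $\xi$ is tame and su(2)-valued, and may depend on the field. Let $F'$ be another such functional. We shall show that *for every field satisfying (4), the integral (6) converges absolutely, and*

$$\{F,F'\}=\int_0^{2\pi}g\,(\xi,\Lambda\xi')\,d\theta,\qquad \Lambda=\frac\pi2\big(H+\mathrm{Ad}_W^{-1}\,H\,\mathrm{Ad}_W\big). \tag{11}$$

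First, consider convergence. Put $w=U\xi U^{-1}$, so that $Lw=0$. By (9),

$$F_\Pi=-\tfrac12\int\gamma w\,d\theta,\qquad F_J=\tfrac12\int Dw\,d\theta. \tag{12}$$

In polar coordinates $(r,\alpha)$ we have $s=r\cos\beta$ and $p=r\sin\beta$, where $\beta=\alpha-\theta$. At fixed $\beta$, the operators $r\partial_r$ and $\partial_\alpha$ act as $s\partial_s+p\partial_p$ and $\partial_\theta$. So (8) gives

$$|F_\Pi|+r|F_J|\le \text{const}\int\big(|\xi|+|\xi_\theta|+|p\xi_p|\big)(\alpha-\beta,\ r\sin\beta)\,d\beta .$$

The right side lies in $L^2(dr\,d\alpha)$ by Minkowski's inequality, because $|\sin\beta|^{-1/2}$ is integrable. Since $rC$ is bounded, (6) converges absolutely.

Secondly, the integrand is a divergence. Let primed quantities be evaluated at $\theta'\ne\theta$. The basic identity is

$$\gamma'D+\gamma D'+\gamma\gamma'\,\mathrm{ad}\,C=\kappa L+\kappa'L', \tag{13}$$

where $\kappa'$ is $\kappa$ with $\theta$ and $\theta'$ exchanged, and

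$$S:\ \kappa=\frac{4\cos\frac\theta2\cos\frac{\theta'}2\sin^2\frac{\theta'}2}{\sin\frac{\theta'-\theta}2},\qquad T:\ \kappa=\frac{2ie^{i\theta}}{e^{i\theta}-e^{i\theta'}}.$$

Indeed, comparing the coefficients of $\nabla$, $\Pi$ and $\mathbf A$ reduces (13) to the trigonometric identities

$$\kappa\mathbf e+\kappa'\mathbf e'=\gamma'\mathbf m+\gamma\mathbf m',\qquad \kappa\gamma+\kappa'\gamma'=2\gamma\gamma',$$

$$\kappa\mathbf m+\kappa'\mathbf m'=2(\gamma'\mathbf m+\gamma\mathbf m')-(1+\epsilon)\gamma\gamma'\,(0,1).$$

Substitute (12) into (6), and use (13) together with $Lw=L'w'=0$. The integrand becomes

$$\frac\epsilon4\iint(\kappa\mathbf e-\gamma'\mathbf m)\cdot\nabla\langle w,w'\rangle\,d\theta\,d\theta'. \tag{14}$$

Remove a symmetric neighbourhood of $\theta=\theta'$, apply the divergence theorem on the disc $r<R$, and then shrink the neighbourhood. This gives

$$\{F,F'\}=\lim_{R\to\infty}\frac{\epsilon R}4\int d\alpha\ \mathrm{PV}\!\!\iint\Big[-\gamma'^2\cos(\theta-\alpha)\cot\frac{\theta-\theta'}2+O(1)\Big]\langle w,w'\rangle\,d\theta\,d\theta', \tag{15}$$

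where $O(1)$ is a bounded function of the angles.

Thirdly, we evaluate the limit. Split the directions into an outgoing half $\theta=\alpha-\tau/R$ and an incoming half $\theta=\alpha+\pi+\tau/R$, with $|\tau|<\pi R/2$. On both halves $p=R\sin(\tau/R)$. As a function of $(\alpha,\tau)$, extended by zero, $w$ tends locally uniformly to $(\mathrm{Ad}_W\xi)(\alpha,\tau)$ on the first half, and to $\xi(\alpha+\pi,\tau)$ on the second. Moreover

$$|w|\le\text{const}\int_{|p|>2|\tau|/\pi}|\xi_p(\theta,p)|\,dp,$$

which is square-integrable in $(\theta,\tau)$ by Hardy's inequality. So the tails are uniformly small, and the convergence holds in $L^2(d\alpha\,d\tau)$.

Splitting at a large fixed $|\tau|$ and using Cauchy-Schwarz shows that $R^{-1/2}\int|w|\,d\tau\to0$ in $L^2(d\alpha)$. Hence bounded kernels contribute nothing to (15). The kernel is bounded when $\theta$ and $\theta'$ lie in opposite halves, since then $|\cos(\theta-\alpha)|\le2|\sin\frac12(\theta-\theta')|$. Within either half it is

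$$\frac{2R\,\gamma'^2\cos(\tau/R)}{\tau-\tau'}+O(1).$$

As $H$ is bounded on $L^2$, the two halves converge to the two terms of (11).

## 4. A Nonlinear Fourier Transform.

In this section $\theta$ is fixed, and $W$ is any SU(2)-valued function in $1+\mathbf B$. Call $W$ *regular* if $W=W_-W_+$, with $W_\pm\in1+\mathbf B_\pm$ of determinant one. The factors are unique. By the inverse function theorem, regularity is an open condition, and the factors depend analytically on $W$. (Analytic means real-analytic throughout.)

Given a complex function $q\in L^1\cap L^2(\mathbf R)$, solve the Zakharov-Shabat system

$$\partial_kY=\mathbf qY,\qquad Y(0)=1,\qquad \mathbf q=\begin{pmatrix}0&q(k)e^{ikp}\\-\bar q(k)e^{-ikp}&0\end{pmatrix}, \tag{16}$$

and put $Y^\pm=Y(\pm\infty)$. The impact parameter $p$ now plays the role of spectral parameter. We claim that *the formula*

$$W=(Y^-)^{-1}e^{i\chi\sigma_3}\,Y^+ \tag{17}$$

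*is an analytic diffeomorphism from the pairs $(q,\chi)$, with $\chi\in\mathbf B$ real, onto the regular $W$.*

We start with the half-line $k>0$, where the argument is that of Gelfand, Levitan and Marchenko (*cf.* [10]). The $n$th term of the iteration series for $Y$ is an ordered integral, with frequency $\pm(k_1-k_2+\cdots)$. Its Fourier transform has $L^m$ norm at most $\|q\|_m\|q\|_1^{n-1}/(n-1)!$ for $1\le m\le\infty$. So $Y^\pm\in1+\mathbf B$ depend analytically on $q$, and the Fourier transform of $Y(k)$ is dominated by a finite measure independent of $k$.

The same series shows that the first row of $Y^+Y(k)^{-1}$ is $(a_k,\,e^{ikp}c_k)$, with $a_k-1$ and $c_k$ in $\mathbf B_+$. For $\mathrm{Im}\,p\ge0$, the pair $(a_k,c_k)$ solves a linear equation in $k$ and tends to $(1,0)$. So $a_0$ and $c_0$ have no common zero there.

By Gelfand theory, $(a_0,c_0)$ is therefore the first row of a matrix over $\mathbf C+\mathbf B_+$ of determinant one. That matrix is a lower unipotent matrix times $Y^+$. Subtracting a multiple of its first row from the second, we can arrange that

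$$N_\rho Y^+\in1+\mathbf B_+,\qquad N_\rho=\begin{pmatrix}1&0\\ \bar\rho&1\end{pmatrix},\qquad\rho\in\mathbf B_+. \tag{18}$$

This is the factorization of $Y^+$, so $\rho$ is an analytic function of $q$.

To recover $q$, multiply (18) on the right by $Y(k)^{-1}$, whose columns have frequencies in $[-k,0]$ and $[0,k]$ respectively. The second row gives

$$c_k=P_+(e^{-ikp}\rho\,\bar a_k),\qquad a_k=1-P_+(e^{-ikp}\rho\,\bar c_k). \tag{19}$$

Let $K_k$ be the operator on $L^2(0,\infty)$ with kernel $\hat\rho(k+l+l')$. Then (19) reduces to $(1+K_kK_k^\dagger)\hat c_k=\hat\rho(k+\cdot)$, which has a unique solution for every $\rho$. If $q$ is continuous and compactly supported, the series gives $\hat c_k(0+)=q(k)$, and hence

$$q(k)=\hat\rho(k)-\int_0^\infty\hat\rho(k+l)\,(K_k^\dagger\hat c_k)(l)\,dl. \tag{20}$$

The integral in (20) is an analytic function of $\rho\in\mathbf B_+$ with values in $L^\infty$, since $1+K_kK_k^\dagger\ge1$. To control its tail near a given $\rho$, choose $k_0$ with $\int_{k_0}^\infty|\hat\rho|<\frac12$, and use the Neumann series for $k>k_0$. In the term of degree $2n+1$, the arguments of $\hat\rho$ are a unimodular change of the variables $k,l_1,\dots,l_{2n}$. So that term has $L^1$ norm at most $2^{-2n-1}$.

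Thus (20) defines an analytic map from $\mathbf B_+$ to $L^1\cap L^2$, and by density it is a left inverse of $q\mapsto\rho$. Its derivative at zero is invertible. It is therefore a right inverse near zero, and hence everywhere, by analytic continuation.

Now any SU(2)-valued matrix satisfying (18) has a first row which solves (19) at $k=0$. So the $Y^+$ are exactly the SU(2)-valued matrices such that $NY^+\in1+\mathbf B_+$ for some lower unipotent $N\in1+\mathbf B$. Reversing the signs of $k$ and $p$ gives the same statement for $Y^-$, with $\mathbf B_-$.

We can now invert (17). Given a regular $W$, let $\ell_+$ and $\ell_-$ be the first rows of $W_+$ and $W_-^{-1}$. Put $\nu_\pm=P_\pm\log|\ell_\pm|^2$, which lies in $\mathbf B_\pm$ by the Wiener-Lévy theorem. Let $Y^\pm$ be the SU(2) matrix with first row $e^{-\nu_\pm}\ell_\pm$. Then

$$N^+Y^+=e^{-\nu_+\sigma_3}W_+,\qquad N^-Y^-=e^{-\nu_-\sigma_3}W_-^{-1},$$

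with $N^\pm$ lower unipotent, so $Y^\pm$ come from a unique $q$. Also $Y^-W(Y^+)^{-1}$ is lower triangular and unitary, and hence diagonal. This gives (17) with $i\chi=\nu_+-\nu_-$, and every step is analytic.

Conversely, start from (17), and choose $N^\pm$ with $N^\pm Y^\pm\in1+\mathbf B_\pm$. The triangular matrix $N^-e^{i\chi\sigma_3}(N^+)^{-1}$ is factorized by splitting first $\chi$ and then the off-diagonal entry. So $W$ is regular, and $\ell_\pm$ is $e^{\pm iP_\pm\chi}$ times the first row of $Y^\pm$. The construction above then returns $(q,\chi)$, which proves the claim.

Our variables are defined, for $k>0$, by

$$b_1(k)=\sqrt2\,q(k),\qquad b_2(k)=\sqrt2\;\overline{q(-k)},\qquad b_3(k)=2\hat\chi(k). \tag{21}$$

We identify $b_j$ with the element of $\mathbf B_+$ having this Fourier transform. The correspondence between $b$ and $W$ then commutes with the substitutions $p\mapsto p_0+p_1p$.

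Next we express $\Lambda$ in these variables. Take an su(2)-valued $\xi\in L^1\cap L^2$. Define $\eta$ and $\omega$ by

$$\begin{pmatrix}i\eta&\omega e^{ikp}\\-\bar\omega e^{-ikp}&-i\eta\end{pmatrix}=\mathrm{Ad}_{Y(k)}\,\xi\quad(k>0),\qquad =\mathrm{Ad}_{Y(k)W}\,\xi\quad(k<0).$$

By (17), the limits at $k=\pm\infty$ are conjugate by $e^{i\chi\sigma_3}$. So $\eta$ has a common limit $\eta_\infty$, and the limits of $\omega e^{ikp}$ satisfy $\omega_-=e^{2i\chi}\omega_+$.

Put $f(k)=\int\omega\,dp$. Since $(Y^\pm)^{-1}\delta Y^\pm=\int_0^{\pm\infty}Y^{-1}\delta\mathbf q\,Y\,dk$, we have

$$(\xi,W^{-1}\delta W)=2\,\mathrm{Re}\!\int\bar f\,\delta q\,dk+2\!\int\eta_\infty\,\delta\chi\,dp=2\,\mathrm{Re}\sum_j\int_0^\infty\bar f_j\,\delta b_j\,dk, \tag{22}$$

where $f_1=f(k)/\sqrt2$, $f_2=\overline{f(-k)}/\sqrt2$ and $f_3=2\pi\hat\eta_\infty$. Write $W^{-1}\delta W=\mathcal T\delta b$ and $(f_j)=\mathcal T^*\xi$. Both $|f|$ and $|\hat\eta_\infty|$ are dominated by the convolution of $|\hat\xi|$ with a finite measure. So $\mathcal T^*$ extends boundedly to $L^2$, and maps $\mathbf B$ into $L^1\cap L^2$.

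From (16), $\partial_k\eta=2\,\mathrm{Im}(\omega\bar q)$ and $\partial_k\omega=-ip\omega-2i\eta q$. Given a second function $\xi'$, put $\Theta(k)=\eta(p)\eta'(p')+\mathrm{Re}\,[\omega(p)\bar\omega'(p')]$. The terms in $q$ cancel in its derivative, leaving

$$\partial_k\Theta=(p-p')\,\mathrm{Im}\,[\omega(p)\bar\omega'(p')].$$

Dividing by $p-p'$ and integrating gives

$$\int_{-l}^{l}\mathrm{sgn}\,k\ \mathrm{Im}(f\bar f')\,dk=\mathrm{PV}\!\!\iint\frac{\Theta(l)+\Theta(-l)-\Theta(0+)-\Theta(0-)}{p-p'}\,dp\,dp'.$$

The terms at $0\pm$ contribute $-(\xi,\Lambda\xi')$. As $l\to\infty$, the operators $e^{\pm ilp}He^{\mp ilp}$ tend strongly to $\pm i$. The $\omega$-terms at $\pm l$ therefore cancel in the limit, because $\bar\omega_-\omega'_-=\bar\omega_+\omega'_+$. What remains is

$$(\xi,\Lambda\xi')=2\pi\!\int\eta_\infty H\eta'_\infty\,dp-\int\mathrm{sgn}\,k\ \mathrm{Im}(f\bar f')\,dk=2\,\mathrm{Im}\sum_j\int_0^\infty\bar f_jf'_j\,dk. \tag{23}$$

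By continuity this holds on $L^2$. It says that $\Lambda=\mathcal T(-i)\mathcal T^*$ on $\mathbf B$.

Finally, we invert $\Lambda$. Given $\sigma=W^{-1}\delta W$, put

$$\sigma_+=W_+^{-1}\delta W_+,\qquad\sigma_-=\delta W_-W_-^{-1},\qquad\xi[\sigma]=\frac i\pi(\sigma_++\sigma_+^\dagger).$$

Since $\sigma=\sigma_++\mathrm{Ad}_W^{-1}\sigma_-$ is antihermitian, $\mathrm{Ad}_W\xi[\sigma]=-\frac i\pi(\sigma_-+\sigma_-^\dagger)$. Hence $\Lambda\xi[\sigma]=\frac12(\sigma-\sigma^\dagger)=\sigma$. As $\mathcal T$ is invertible on $\mathbf B$, it follows that

$$\mathcal T^*\xi[\sigma]=i\,\delta b,\qquad(\xi[\sigma],\sigma')=i\sum_j\int_0^\infty(\delta b_j\,\delta'\bar b_j-\delta\bar b_j\,\delta'b_j)\,dk. \tag{24}$$

## 5. Conserved Quantities in Involution.

Return to a field satisfying (4). The directions in which $W$ is regular form an open set, on which (21) defines $b_j(\theta,k)$. These functions are tame there, since $W-1$ is. All smearing functions below have compact $\theta$-support in this set.

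First, (10) and the covariance of (21) under translations of $p$ give $\partial_tb_j=-ikb_j$.

Secondly, suppose that $\delta F=2\,\mathrm{Re}\sum_j\iint\bar f_j\,\delta b_j\,d\theta\,dk$, with $f_j$ tame. By (24), $F$ is of the type considered in section 3, with the tame function $\xi=\xi[\mathcal T(-if)]$. So (11) and (23) give

$$\{F,F'\}=2\,\mathrm{Im}\sum_j\iint g\,\bar f_jf'_j\,d\theta\,dk. \tag{25}$$

Taking the $f_j$ to be test functions proves (1).

Thirdly, let $h(\theta,k)$ be real, and either a test function or of the form $h_0(\theta)k^n$, with $h_0$ smooth and $n=0,1,2,\dots$. Then

$$I_j[h]=\iint h\,|b_j|^2\,d\theta\,dk \tag{26}$$

is finite and conserved. Its only nonzero coefficient is $f_j=hb_j$, which is tame. So (25) shows that *all the $I_j[h]$ are in involution*.

They are also independent. If $\sum_jI_j[h_j]$ has zero differential at some field, then its brackets (25) with linear functionals of $b$ vanish there, and so $h_jb_j=0$ for each $j$.

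## 6. Completeness.

In this section, Fourier modes and derivatives in $\theta$ are taken at fixed $\mathbf x$. Call a field *soliton-free* if every direction is regular, and $\psi=UW_+^{-1}$ has no negative modes. This is the usual requirement that the normalized solution of the linear problem be holomorphic in $\zeta=e^{i\theta}$ for $|\zeta|<1$. The vacuum is soliton-free.

First, *the soliton-free fields form an open set*. The argument is a variant of the small-data theory [3–6]. Given such a field, let $\mathcal A+\Delta$ belong to a nearby one, and put $\mathcal C=\psi^{-1}\Delta\psi$. This has no modes below $-1$, and $\int\|\mathcal C\|_{\mathbf B}\,ds$ is uniformly small. Define

$$Gf=\int_{-\infty}^sP_-f\,ds'-\int_s^\infty P_+f\,ds',\qquad \Psi=\sum_{n\ge0}(-G\mathcal C)^n1.$$

The series converges uniformly. The product $\psi\Psi$ solves the new linear problem, and its limits as $s\to\mp\infty$ lie in $1+\mathbf B_\pm$. Its determinant is independent of $s$, and so equals one. Thus the new $W$ is regular, and $\psi\Psi$ is the new $\psi$.

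It remains to check the modes. For a test function $f(\mathbf x)$, write $\int_0^\infty f(\mathbf x-l\mathbf e)\,dl=\sum_j f^{(j)}e^{ij\theta}$. In polar coordinates about $\mathbf x$, the operator $H\int ds$ multiplies $f^{(j)}$ by $\pi^{-1}\mathrm{PV}\!\int e^{ij\beta}d\beta/\sin\beta$. This is $2i\,\mathrm{sgn}\,j$ for odd $j$, and zero for even $j$. Hence (*cf.* [16])

$$Gf=2\sum_{j>0,\ j\text{ odd}}f^{(j)}e^{ij\theta}.$$

Also $G$ is continuous from the norm $\sup\,(1+r)^{7/4}(|f|+|\nabla f|)$ to the sup norm. Each function to which $G$ is applied in the series is $O(r^{-2})$ together with its gradient. It can therefore be approximated in this norm by Fejér sums, with the coefficients cut off and mollified. So $G$ raises the lowest mode by at least one, and $\Psi$ has no negative modes.

Secondly, *the $b_j$ determine a soliton-free field*. The matrix $\tilde\psi=UW_+^\dagger$ equals $(\psi^\dagger)^{-1}$ in case $S$ and $(\psi^\dagger J)^{-1}$ in case $T$, so it has no positive modes. With subscripts denoting modes, we have

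$$S:\ \psi=\tilde\psi=J^{-1}\text{ at }\theta=0,\quad\psi=\tilde\psi=1\text{ at }\theta=\pi;\qquad T:\ \psi_0=1,\quad\tilde\psi_0=J^{-1}. \tag{27}$$

In case $T$ this follows from Liouville's theorem, since the lowest mode of the linear problem is $\partial_{\bar z}\psi_0=0$, and $\psi_0\to1$ at infinity.

Now $\psi^{-1}\tilde\psi=W_+W_+^\dagger$. So for two fields with the same $b_j$, the matrix $\psi'\psi^{-1}=\tilde\psi'\tilde\psi^{-1}$ is independent of $\theta$. By (27) it equals $1$. The two fields then have the same $J$ and $\mathcal A$, and hence the same $\Pi$.

Thirdly, we prove (2). Given a variation, put $\Phi=\delta\psi\,\psi^{-1}$ and $\tilde\Phi=\delta\tilde\psi\,\tilde\psi^{-1}$. By openness, these have no negative and no positive modes respectively. They satisfy

$$L\Phi=L\tilde\Phi=-\delta\mathcal A,\qquad w:=U\xi[\sigma]U^{-1}=\frac{\Phi-\tilde\Phi}{\pi i}.$$

We claim that

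$$-\frac12\int\gamma w\,\frac{d\theta}g=\epsilon X,\qquad\frac12\int Dw\,\frac{d\theta}g=\epsilon\big([C,X]-\delta\Pi\big). \tag{28}$$

In case $T$, (27) gives $\Phi_0=0$ and $\tilde\Phi_0=-X$, which proves the first formula. The second left side is $i(\partial_z+\mathrm{ad}\,A_z)\tilde\Phi_{-1}$. The zero mode of $L\tilde\Phi=-\delta\mathcal A$ shows that this equals $\delta\Pi-[\Pi,X]$, as required.

In case $S$, we have $\Phi=\tilde\Phi=-X$ at $\theta=0$, and $\Phi=\tilde\Phi=0$ at $\theta=\pi$. Also

$$D=2L+(\mathbf m-2\mathbf e)\cdot\nabla-\gamma\,\mathrm{ad}\,\Pi, \tag{29}$$

and $\mathbf m-2\mathbf e$ vanishes at $0$, while $\mathbf m$ vanishes at $\pi$. So $\gamma w$ and $Dw$ have double zeros at both points.

Let $f$ be $\gamma\Phi$ or $D\Phi$, and let $\tilde f$ be its counterpart. The distribution $\sin^{-2}(\theta+i0)$ has only modes $\ge2$, and so annihilates $f$. Likewise $\sin^{-2}(\theta-i0)$ annihilates $\tilde f$. The jump between these two distributions gives

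$$\int\frac{f-\tilde f}{\sin^2\theta}\,d\theta=2\pi i\,\big(f_\theta(0)+f_\theta(\pi)\big).$$

For both choices $f_\theta(\pi)=0$. For $f=\gamma\Phi$ we have $f_\theta(0)=-X$. For $f=D\Phi$, (9) and (29) give

$$f_\theta(0)=-(X_y+[A_y,X]+\delta\Pi)+X_y+[\Pi,X]=[C,X]-\delta\Pi.$$

This proves (28).

For a second variation $\delta'$ of compact support, (9) gives

$$(\xi[\sigma],\sigma')=\tfrac12\int\big(\langle Dw,X'\rangle-\gamma\langle w,\delta'\Pi\rangle\big)\,d^2x.$$

Divide by $g$ and integrate over $\theta$. By (28) and (5),

$$\int(\xi[\sigma],\sigma')\,\frac{d\theta}g=\Omega(\delta,\delta'). \tag{30}$$

This extends to every $\delta'$. Indeed, cutting $\delta'$ off at radius $R$ changes $\sigma'$ and $\sigma'_\theta$ by $O(1/(R+|p|))$, and both $\xi[\sigma]$ and $\sigma'$ vanish at the zeros of $\gamma$. Combining (30) with (24) gives the first formula in (2).

Now take $\delta=\partial_t$, so that $\delta b_j=-ikb_j$. We get $\delta'E=\delta'\sum_j\iint k\,\mathcal N_j\,d\theta\,dk$; the last functional is finite and smooth, since $b_j/\gamma$ is tame and depends smoothly on the field. Integrating along a path from the vacuum gives the second formula in (2).

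Finally, *the actions form a maximal commuting set*. Consider a soliton-free field at which the $b_j$ are nonzero almost everywhere, so that the angles are defined. Let $F$ be a functional with a Hamiltonian vector $\delta$ satisfying (4), and suppose that it commutes with all the $I_j[h]$. Then $\delta|b_j|^2=0$, so $\delta b_j=-i\lambda_jb_j$ for real functions $\lambda_j$. By (2),

$$\delta'F=\Omega(\delta,\delta')=\sum_j\iint\lambda_j\,\delta'\mathcal N_j\,d\theta\,dk.$$

So the differential of $F$ is a combination of those of the actions.

## 7. Soliton Eigenvalues.

Solitons carry additional commuting charges. The operator

$$\mathcal L(\zeta)=2\zeta(\partial_s+\mathcal A)=\partial_{\bar z}+\zeta^2\partial_z+2\zeta\mathcal A$$

is polynomial in $\zeta$. For $|\zeta|<1$ its principal part is a Cauchy-Riemann operator. That part is an isomorphism from the weighted Hölder space $C^{1,1/2}$ with decay $r^{-3/4}$ to the space $C^{0,1/2}$ with decay $r^{-7/4}$. The potential is a compact perturbation, so $\mathcal L$ is Fredholm of index zero. It is also skew for the pairing $\int\det(\varphi,\varphi')\,d^2x$ of column vectors.

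Call $\mu$ a *simple eigenvalue* if the kernel of $\mathcal L(\mu)$ is spanned by one vector $\varphi$, and $d=\int\det(\varphi,\partial_\zeta\mathcal L\,\varphi)\,d^2x\ne0$. By the implicit function theorem, $\mu$ is then a smooth function of the field, with

$$\delta\mu=-d^{-1}\int\det(\varphi,\delta\mathcal L\,\varphi)\,d^2x. \tag{31}$$

It is conserved, as is known from [5].

For example, take the static lump $J=J_0(2P-1)$ of the $S$-equation, where $J_0$ is constant and $P$ projects onto $\mathbf v=(1,\bar z)^{\rm t}$. Then $\mathcal L(0)=P\partial_{\bar z}P+P^\perp\partial_{\bar z}P^\perp$ as an operator, and its kernel is spanned by $\mathbf v/|\mathbf v|^2$. Also $\partial_\zeta\mathcal L(0)=A_x$, so $d=-\int|\mathbf v|^{-4}d^2x=-4\pi$. Thus this lump, and every field near it, has a simple eigenvalue.

*The simple eigenvalues and their complex conjugates commute with one another, and with all the functionals of section 3.* To see this, define $w$ by $\langle w,M\rangle=\det(\varphi,M\varphi)$ for traceless $M$. Then $\zeta Lw=0$ at $\zeta=\mu$, and $|w|+r|\nabla w|=O(r^{-3/2})$. By (31), the gradient of $\mu$ has the form (12), with the integral replaced by multiplication by $2\zeta/d$ and evaluation at $\mu$.

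The gradient of $\bar\mu$ has the same form at $1/\bar\mu$, with $\zeta^{-1}$ in place of $\zeta$. This is because the linear problems at $\zeta$ and $1/\bar\zeta$ are intertwined by $\varphi\mapsto\sigma_2\bar\varphi$ in case $S$, and by $\varphi\mapsto J^{-1}\sigma_2\bar\varphi$ in case $T$.

The identity (13) is rational in $\zeta$ and $\zeta'$. Once these factors are included, it is regular whenever $\zeta\ne\zeta'$, even at $0$ and $\infty$. So by (14) each bracket in question is the limit of a flux of size $O(R^{-1/2})$, and vanishes.

## 8. Concluding Remarks.

On the soliton-free part of phase space, each of the two SU(2) chiral equations has been mapped, injectively and canonically, into three free massless fields. The occupation numbers of these fields are the complete commuting set asked for in [7]. For other fields the relations (1) persist in the regular directions, and the simple eigenvalues enlarge the commuting family.

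We have not proved completeness in the presence of solitons. That would require angles conjugate to the eigenvalues, and a treatment of multiple eigenvalues. Nor have we characterized the $b_j$ which arise from fields obeying (4), and we do not claim that the flows of the charges (26) preserve that rate of decay. Section 3 applies unchanged to SU($N$), so the extension to that group needs only an analogue of section 4.
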